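# Stokes flow on nonsmooth surfaces and a convergent tangential finite element method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analysis of the surface Stokes equations and of their discretizations has so far required a surface of class at least $C^2$. We treat a class that contains the boundary of every convex body and every piecewise smooth surface with creases and with corners of total angle below $4\pi$. On these surfaces we prove Korn's inequality and the inf-sup condition. Korn's inequality can fail if one assumes only that the total curvature is finite. We then construct a nodal finite element method that is tangential, penalty-free and exactly divergence-free, and whose matrices depend only on the edge lengths of a triangulation. Velocity and pressure converge in the energy norm on every surface in the class, for every square integrable force. On piecewise smooth surfaces we also prove error estimates. For bounded forces and graded meshes with $N$ triangles, the error is $O(N^{-1/2})$ in the presence of corners and $O(N^{-1/2+\epsilon})$ in the presence of curved creases.

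## 1. Introduction

This paper concerns the system

$$
-\operatorname{div}_\gamma\operatorname{Def}_\gamma u+\nabla_\gamma p+u=f,\qquad \operatorname{div}_\gamma u=0 \tag{1.1}
$$

for a tangential velocity $u$ and a pressure $p$ on a closed surface $\gamma$ that need not be smooth. Here $\operatorname{Def}_\gamma$ is the symmetric part of the covariant gradient. As in [1], the zeroth-order term keeps Killing fields out of the kernel.

For smooth $\gamma$ the numerical analysis of (1.1) is well developed. One may use continuous $\mathbb R^3$-valued velocities and penalize their normal component [7, 8], or use $H(\operatorname{div})$-conforming velocities and penalize their jumps [5, 6]. Demlow and Neilan [1] showed that neither penalty is needed. They glue nodal values by a Piola transform between the planes of neighboring faces. Their construction has since been extended to Taylor–Hood elements [2] and to divergence-free elements [3, 4]. All of these works assume a smooth surface, and the continuous theory is known for surfaces of class $C^2$ [9, 10].

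Many surfaces met in computation have creases and corners. For the Laplace–Beltrami equation this is harmless, because uniform convergence of the metrics suffices [11]. For (1.1) we know of no well-posedness or convergence theorem on such surfaces. There are two obstacles.

The first concerns the continuous problem. On a smooth surface with Gauss curvature $K$,

$$
\|\nabla u\|^2=2\|\operatorname{Def}u\|^2-\|\operatorname{div}u\|^2+\int_\gamma K|u|^2 ,
$$

and Korn's inequality follows because the last term is of lower order. On a convex surface the curvature is a measure, possibly with a dense set of atoms, and that term is no longer of lower order.

The second concerns the discretization. Across a crease, the transform of [1] multiplies the velocity component along the crease by the cosine of the angle between the two normals. It therefore creates jumps of order one, and it is singular at a right angle.

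We overcome both obstacles for the *admissible* surfaces of Definition 2.1. These have arbitrary positive curvature, and their negative curvature is of Kato class apart from finitely many cone points. Our results are as follows.

- Korn's inequality and the inf-sup condition hold, so (1.1) is well posed (Theorem 3.1). The condition on the negative curvature cannot be dropped from Korn's inequality (Proposition 3.2).
- An intrinsic, penalty-free, divergence-free method is inf-sup stable and converges on every admissible surface (Theorem 5.2).
- On piecewise smooth surfaces it attains the rate known for smooth surfaces, up to an arbitrarily small loss at curved creases (Theorem 5.3 and Corollary 5.4).

The main new analytical tool is Lemma 2.2(b). In isothermal coordinates with conformal factor $e^{2\varphi}$, the divergence controls only the component of $\nabla\varphi$ along $u$. The lemma shows that this one component controls all of $|u||\nabla\varphi|$. Its proof is a weighted version of the bounded-kernel argument used by Bourgain and Brezis, Maz'ya and Mironescu for $L^1$ vector fields [14, 15, 16].

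The method keeps the Piola gluing of [1], but replaces projection onto a face by the angle-rescaling vertex charts of Knöppel, Crane, Pinkall and Schröder [12]. The local element is that of Guzmán and Neilan [13]; a related element is used on smooth surfaces in [4]. The conforming lift in Section 5.2 follows the strategy of [1].

We treat only the lowest order and report no computations. On a general convex surface we prove convergence without a rate, and the edge lengths must approximate geodesic distances.

Section 2 fixes the setting and Section 3 treats the continuous problem. Section 4 constructs the finite element spaces, and Section 5 analyzes the method. The key lemma is proved in the appendix.

## 2. Notation and preliminaries

### 2.1. Admissible surfaces

Let $M$ be a closed, connected, oriented surface with a smooth metric $g_0$, area element $dA_0$, and a fixed finite atlas of isothermal charts $z=x_1+ix_2$. Discs are taken in these charts, $tB$ is the concentric multiple of $B$, and $\langle f\rangle_E$ is the Lebesgue mean of $f$ over $E$. Constants in $\lesssim$ and $\approx$ may depend on $\gamma$ and on the constants in the mesh assumptions, but not on the mesh.

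We consider $\gamma=(M,g)$, where in each chart

$$
g=\Phi\,|dz|^2,\qquad \Phi=e^{2\varphi},\qquad -\Delta\varphi=\mathcal K ,
$$

and $\mathcal K=\mathcal K^+-\mathcal K^-$ is a finite signed measure on $M$. The area element is $dA=\Phi\,dx$. The distance $d_\gamma$ is the infimum of $\int e^{\varphi}|dz|$ over curves. By theorems of Reshetnyak and Huber, every closed oriented surface of bounded integral curvature has this form, with $\mathcal K$ its curvature measure [17]. The total angle at $x$ is $2\pi-\mathcal K(\{x\})$.

**Definition 2.1.** The surface $\gamma$ is *admissible* if

- (A1) $|\mathcal K(\{x\})|<2\pi$ for all $x$;
- (A2) $\mathcal K^-$ is the sum of finitely many point masses and a measure $\mu$ of Kato class, meaning that $\sup_x\int_{|\zeta-x|<r}\log(1/|\zeta-x|)\,d\mu(\zeta)\to0$ as $r\to0$.

The boundary of any convex body in $\mathbb R^3$ is admissible, since there $\mathcal K\ge0$ and all total angles are positive.

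We call $\gamma$ *piecewise smooth* if it is glued from finitely many smooth Riemannian polygons with positive angles, and all total angles are below $4\pi$. Then $\mathcal K$ consists of a bounded density on the faces, a bounded line density on the edges, and atoms at the corners. Such a surface is also admissible.

### 2.2. Potentials and weights

Write $\|f\|_w^2=\int|f|^2w\,dx$. Let $\mathcal Cq=(\pi z)^{-1}*q$ be the Cauchy transform, so that $\bar\partial\,\mathcal Cq=q$. The *potential* of a compactly supported measure $\nu\ge0$ of mass $m$ is $\psi=-\frac1{2\pi}\log|\cdot|*\nu$.

If $0<qm<4\pi$, then $e^{q\psi}$ is a geometric mean of the functions $|\cdot-\zeta|^{-qm/2\pi}$. Hölder's inequality gives, for every disc $B$,

$$
\langle e^{q\psi}\rangle_B\lesssim e^{q\psi(z)}\qquad\text{for all }z\in\bar B. \tag{2.1}
$$

By (A1), $\Phi$ is therefore locally a quotient of two Muckenhoupt $A_1$ weights, so it is an $A_2$ weight. We use the standard properties of $w\in A_2$ [18, 19]: $w$ is doubling, mollifications converge in $L^2(w)$, the weighted Poincaré inequality holds, and $\|\nabla\mathcal Cq\|_w\lesssim\|q\|_w$.

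We also use the Meyers–Ziemer inequality [20]. If a measure $\mu$ satisfies $\mu(B_r)\lesssim r$ for all discs of radius $r$, then

$$
\int_B|f-\langle f\rangle_B|\,d\mu\lesssim\int_B|\nabla f|\,dx. \tag{2.2}
$$

**Lemma 2.2.** *There is an absolute constant $m_0\in(0,1]$ with the following property. Let $\psi$ be the potential of a measure $\nu\ge0$ of mass at most $m_0$, and let $\Psi=e^{2\psi}$. Let $k$ be superharmonic on a disc $B$, with $0\le k\le m_0$. Then complex functions $F,U$ with compact support in $B$ satisfy*

(a) $\ \|F\nabla\psi\|_{1/\Psi}+\|F\nabla k\|_{1/\Psi}\lesssim\|\nabla F\|_{1/\Psi}$,

(b) $\ \|U\nabla\psi\|_{\Psi}+\|U\nabla k\|_{\Psi}\lesssim\|\nabla U\|_{\Psi}+\|\operatorname{Re}(U\,\partial(\psi-k))\|_\Psi$,

*whenever the right sides are finite. The constants are absolute.*

Fix a finite set $S$ of atoms of $\mathcal K$ that contains all negative atoms and all atoms of mass at least $m_0$. Let $\rho$ be the $g_0$-distance to $S$, with $\rho=1$ if $S=\emptyset$.

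For a small fixed $c$, we call $B=B(x,c\rho(x))$ a *Whitney disc*. On such a disc,

$$
\varphi=\psi-k+H. \tag{2.3}
$$

Here $\psi$ is the potential of $\mathcal K^+|_B$, and $k=\frac1{2\pi}\int_B\log(\operatorname{diam}B/|\cdot-\zeta|)\,d\mathcal K^-$. By the choice of $S$ and (A2), both are as in Lemma 2.2. The function $H$ is harmonic, and $|\nabla H|\lesssim1/\rho$ on $\frac12B$. In particular, $\Phi$ is locally bounded below on $M\setminus S$.

Let $\varphi_\pm$ solve $-\Delta_{g_0}\varphi_\pm=\mathcal K^\pm-\text{const}$ on $M$, and put

$$
G=\rho^{-1}+|\nabla\varphi_+|+|\nabla\varphi_-| .
$$

Then $1+|\nabla\varphi|\lesssim G$, and $G\lesssim\rho^{-1}+|\nabla\psi|+|\nabla k|$ on $\frac12B$. For any disc of radius $r$,

$$
|\mathcal K|(B_r)\lesssim r\langle G\rangle_{B_{2r}}\lesssim1. \tag{2.4}
$$

### 2.3. Vector fields

In a chart we identify a tangent field with $u=u_1+iu_2$, its components in the orthonormal frame. Its *coordinate components* are $U=e^{-\varphi}u$, and its *flux components* are $F=e^\varphi u$. For $e=\operatorname{Def}u$ put $\bar Du=e_{11}-e_{22}+2ie_{12}$. On a smooth surface,

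$$
\begin{aligned}
\operatorname{div}u+i\operatorname{curl}u&=2\Phi^{-1}\partial F=2\partial U+4U\partial\varphi,\\
\bar Du&=2\bar\partial U=2\Phi^{-1}(\bar\partial F-2F\bar\partial\varphi),
\end{aligned}\tag{2.5}
$$

and

$$
|\operatorname{Def}u|^2=\tfrac12\big((\operatorname{div}u)^2+|\bar Du|^2\big),\qquad |\nabla u|^2=|\operatorname{Def}u|^2+\tfrac12(\operatorname{curl}u)^2 .
$$

We take these formulas as definitions on $\gamma$. Norms and inner products without a subscript are those of $L^2$ on the surface in question.

If $u\in L^2(\gamma)$, then $F$ and $U$ are in $L^2_{\rm loc}$ off $S$. Hence $\partial F$ and $\bar\partial U$ are distributions on $M\setminus S$. Define the Hilbert space

$$
V=\{u\in L^2(\gamma):\ \Phi^{-1}\operatorname{Re}\partial F\text{ and }\bar\partial U\text{ belong to }L^2(\gamma)\},\qquad \|u\|_V^2=\|\operatorname{Def}u\|^2+\|u\|^2 .
$$

This is the space of all fields with finite viscous dissipation. It does not change if $S$ is enlarged, because points have zero $H^1$ capacity. For smooth $\gamma$ it is the usual space of tangential $H^1$ fields.

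Let $\mathcal D$ be the set of fields whose flux components are smooth and compactly supported in $M\setminus S$. Finally, put

$$
\|u\|_*^2=\sum_{\text{charts}}\int\Phi^{-1}\big(|\nabla F|^2+G^2|F|^2\big)\,dx .
$$

This norm controls $\|\nabla u\|$ by (2.5). It controls $\|u\|$ by the embedding $W^{1,1}\subset L^2$.

## 3. Korn's inequality and the continuous problem

Let $a(u,v)=(\operatorname{Def}u,\operatorname{Def}v)+(u,v)$, and let $\mathring L^2(\gamma)$ denote the functions of mean zero. The weak form of (1.1) asks for $(u,p)\in V\times\mathring L^2(\gamma)$ with

$$
a(u,v)-(p,\operatorname{div}v)=(f,v)\quad\forall v\in V,\qquad\operatorname{div}u=0. \tag{3.1}
$$

**Theorem 3.1.** *Let $\gamma$ be admissible. Then $\|u\|_*\approx\|u\|_V$ on $V$. In particular,*

$$
\|\nabla u\|\lesssim\|\operatorname{Def}u\|+\|u\| .
$$

*Moreover, $\mathcal D$ is dense in $V$, and $\operatorname{div}:V\to\mathring L^2(\gamma)$ is onto. Consequently (3.1) is well posed.*

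*Proof. Step 1: Whitney discs.* Let $u\in V$. Take a cutoff $\chi$ supported in $\frac12B$ and equal to one on $\frac14B$. On $\frac12B$ the weight $\Phi$ is comparable to a constant multiple of $\Psi$.

Since $\chi U=\mathcal C\bar\partial(\chi U)$, we have $\|\nabla(\chi U)\|_\Phi\lesssim\|\bar\partial(\chi U)\|_\Phi$. By (2.5), $4\operatorname{Re}(U\partial\varphi)=\operatorname{div}u-2\operatorname{Re}\partial U$. Thus Lemma 2.2(b) applies to $\chi U$. Using $\nabla F=\Phi(\nabla U+2U\nabla\varphi)$ and summing over a cover of bounded overlap, we obtain

$$
\|u\|_*^2\lesssim\|\operatorname{Def}u\|^2+\int_M|u|^2\rho^{-2}\,dA_0. \tag{3.2}
$$

Away from $S$ the last integral is bounded by $\|u\|^2$.

*Step 2: points of $S$.* Center a chart at $s\in S$ and write $\varphi=\beta\log|z|+\varphi_1$, where $\beta=-\mathcal K(\{s\})/2\pi$. Then $0<|\beta|<1$. Let $A_r=\{r<|z|<2r\}$ and $\Phi_r=\langle\Phi\rangle_{A_r}$.

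Since $\Delta\varphi_1$ has no atom at $0$,

$$
r\langle|\nabla\varphi_1|^{3/2}\rangle_{A_r}^{2/3}\to0\qquad(r\to0). \tag{3.3}
$$

By (2.1) and (2.3), $\Phi\gtrsim\Phi_r$ on $A_r$, and $\log\Phi_r=2\langle\varphi\rangle_{A_r}+O(1)$. Also $r^2/\Phi_r\to0$, because $1/\Phi$ is integrable.

Let $\chi$ be a fixed cutoff near $0$, and let $q=\bar\partial(\chi U)$ on $z\ne0$. Then $\chi U=U_1+P$, where $U_1=\mathcal Cq$ satisfies $\|\nabla U_1\|_\Phi\lesssim\|u\|_V$, and $P$ is holomorphic off $0$ and vanishes at infinity. The means of $|U|$ over $A_r$ are $O(r^{-3})$, so $P$ is a polynomial in $1/z$.

Suppose that $P\neq0$, with leading term $cz^{-n}$, $n\ge1$. By (2.5),

$$
\tfrac12\operatorname{div}u=\operatorname{Re}\big(\partial U+\beta U/z+2U\partial\varphi_1\big). \tag{3.4}
$$

The unweighted $L^2(A_r)$ norms of $\nabla U_1$ and $\operatorname{div}u$ are $o(1/r)$. Summing over dyadic annuli gives $\langle|U_1|^3\rangle_{A_r}^{1/3}=o(1/r)$. In (3.4), the term $(\beta-n)\operatorname{Re}(cz^{-n-1})$ has mean modulus $\approx r^{-n-1}$ over $A_r$. By (3.3), all other terms have mean modulus $o(r^{-n-1})$. This is a contradiction, so $P=0$.

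Now put $U_r=\langle U\rangle_{A_r}$ and note that $r\langle|\operatorname{Re}(U_r/z)|\rangle_{A_r}\approx|U_r|$. From (3.3), (3.4) and the Sobolev–Poincaré inequality,

$$
|\beta||U_r|\lesssim\|\operatorname{div}u\|_{L^2(A_r,dx)}+\|\nabla U\|_{L^2(A_r,dx)}+o(1)|U_r| .
$$

For small $r$ we absorb the last term. Then we square, multiply by $\Phi_r$, apply the weighted Poincaré inequality, and sum over dyadic $r$. This bounds $\int\Phi|U|^2|z|^{-2}dx$ near $s$ by $\|u\|_V^2$. With (3.2), the norm equivalence follows.

*Step 3: density.* By Step 2, $u$ may be cut off near $S$ with small error. We then localize and mollify $F$. The mollifications converge in $H^1(1/\Phi)$, and hence in $\|\cdot\|_*$ by Lemma 2.2(a).

*Step 4: surjectivity.* Given $q\in\mathring L^2(\gamma)$, solve $\Delta_{g_0}\zeta=q\,dA/dA_0$ and take $F=\nabla\zeta$. Then $\operatorname{div}u=q$. Since $1/\Phi\in A_2$, we have $\|F\|_{1/\Phi}+\|\nabla F\|_{1/\Phi}\lesssim\|q\|$. By Lemma 2.2(a), it remains to control $\|F/\rho\|_{1/\Phi}$ near each $s\in S$.

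Let $F_j$ be the mean of $F$ over $A_{2^{-j}}$, and let $t_j=\Phi_{2^{-j}}^{-1/2}$. The sequence $t_j|F_{j+1}-F_j|$ has $\ell^2$ norm $\lesssim\|q\|$. By (3.3), $t_j$ decays geometrically if $\beta<0$ and grows geometrically if $\beta>0$.

In the first case, the discrete Hardy inequality bounds $(t_j|F_j|)$ in $\ell^2$. In the second, $F_j$ has a limit $F_\infty$, and the same inequality bounds $(t_j|F_j-F_\infty|)$. We then subtract from $F$ a smooth divergence-free field, supported in the chart, that equals $F_\infty$ near $s$. In both cases we obtain $\|u\|_*\lesssim\|q\|$.

Well-posedness now follows from Brezzi's theorem. ∎

**Proposition 3.2.** *Korn's inequality fails on a surface of bounded integral curvature whose metric is continuous, and smooth except at one point.*

*Proof.* In a flat torus take disjoint discs $D_n$ of radius $\approx2^{-n}$, with centers $z_n$ converging to a point. Choose $r_n$ so small that some $\zeta_n\in C_c^\infty(D_n)$, with $0\le\zeta_n\le1$, equals one on $B(z_n,r_n)$ and has $\|\nabla\zeta_n\|_{L^2}\le n^{-4}$. For a fixed nonzero $\chi\in C_c^\infty(B(0,1))$ set

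$$
\varphi(z)=\sum_n n^{-4}\chi\Big(\frac{z-z_n}{r_n}\Big)\sin\frac{n\operatorname{Im}(z-z_n)}{r_n}.
$$

Then $\int|\Delta\varphi|\lesssim\sum n^{-2}$. For $U=n^4\zeta_n$, the $L^2$ norms of $U$, $\nabla U$ and $U\partial_1\varphi$ are bounded, while that of $U\partial_2\varphi$ is $\approx n$. By (2.5), $\|u\|_V\lesssim1$ and $\|\operatorname{curl}u\|\to\infty$. ∎

## 4. Finite element spaces and inf-sup stability

### 4.1. Meshes

Let $\Gamma_h$ be a closed surface glued from Euclidean triangles $T$, and let $X:\Gamma_h\to M$ be an orientation-preserving homeomorphism. We write $T^\gamma=X(T)$ and identify vertices with their images. Let $\ell_T$ be the diameter of $T$, and let $h_T$ be the $g_0$-diameter of $T^\gamma$. We consider a sequence of meshes with $h=\max h_T\to0$, and we assume the following.

- (M1) All angles are at least $\theta_0>0$. The map $X|_T$ multiplies distances by a factor $\approx h_T/\ell_T$ when $M$ carries $g_0$. The $\gamma$-area of $T^\gamma$ is $\approx\ell_T^2$.
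- (M2) For each $A$, the triangles within $g_0$-distance $Ah_T$ of $T^\gamma$ have $g_0$-diameter comparable to $h_T$, with constants depending on $A$.

Quasi-uniform and algebraically graded meshes satisfy (M2).

Let $\omega_T\subset M$ be the union of the triangles touching $T^\gamma$. For each vertex $a$, fix a disc $B_a$ centered at $a$, of radius $r_a\approx h_T$, such that $\omega_T\subset\frac18B_a$ for all $T\ni a$. Let $B_T$ be a disc of radius $\approx h_T$ containing $2B_a$ for the three vertices $a$ of $T$. These discs have bounded overlap by (M2). Put

$$
\tau_a=r_a\langle G\rangle_{2B_a},\qquad \eta_T=\max_{[a,b]\subset\partial T}\Big|\frac{d_\gamma(a,b)}{\ell_{ab}}-1\Big| ,
$$

where $\ell_{ab}$ is the length of the edge in $\Gamma_h$. The last assumption is:

- (M3) For each vertex $a$ of $T$, the differential $DX|_T$ differs in a chart from a constant matrix by a relative error $O(\tau_a)$, and $\min(1,\eta_T)\lesssim\tau_a$. Also $\eta_T/h_T\to0$ uniformly on compact subsets of $M\setminus S$.

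Within a bounded number of layers of $S$ we have $\tau_a\approx1$, so (M3) imposes nothing there. Remark 4.2 shows that such meshes exist on every admissible surface.

### 4.2. The velocity and pressure spaces

Let $V(T)$ be the space of continuous, piecewise quadratic fields on the barycentric split of $T$ that have constant divergence and an affine tangential component on each edge. It contains the affine fields. Its degrees of freedom are the three vertex values and the three edge fluxes [13].

Let $\kappa_a$ be the angle defect of $\Gamma_h$ at $a$. We *pin* every vertex with $|\kappa_a|>\theta_0$. We may also pin any vertices within a bounded number of layers of $S$.

For an unpinned vertex $a$, let $\chi_a$ be the piecewise affine map from the star of $a$ to $\mathbb R^2$ that preserves the lengths of the edges at $a$ and multiplies the angles at $a$ by $2\pi/(2\pi-\kappa_a)$. On each triangle, $D\chi_a$ is uniformly invertible and is within $O(|\kappa_a|)$ of a rotation.

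The space $V_h$ consists of all fields $v$ with $v|_T\in V(T)$ whose fluxes match across edges and whose vertex values satisfy

$$
v|_T(a)=\det(D\chi_a|_T)\,(D\chi_a|_T)^{-1}v_a\qquad\forall\,T\ni a
$$

for some $v_a\in\mathbb R^2$. At pinned vertices we require $v|_T(a)=0$ and set $v_a=0$. The space $Q_h$ consists of the piecewise constants of mean zero. Derivatives on $\Gamma_h$ are taken piecewise, and $\|v\|_{1,h}^2=\|\nabla v\|^2+\|v\|^2$.

The normal component of $v|_T(a)$ on an edge $e\ni a$ depends only on $v_a$ and $\chi_a|_e$. The quadratic normal traces therefore match across $e$. Hence $V_h\subset H(\operatorname{div};\Gamma_h)$ and $\operatorname{div}V_h\subset Q_h$. The tangential jump across $e=[a,b]$ is affine, and

$$
|[v\cdot t]|\lesssim|\kappa_a||v_a|+|\kappa_b||v_b|. \tag{4.1}
$$

We move fields from $\Gamma_h$ to $\gamma$ in two ways. Let $j$ be the Jacobian of $X:\Gamma_h\to\gamma$, and let $R$ be the orthogonal factor in the polar decomposition of $DX$. For a scalar, vector or tensor $w$, put

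$$
w^\sharp=(j^{-1/2}Rw)\circ X^{-1},
$$

where $R$ acts on each index. This map is an $L^2$ isometry.

The Piola transform $\mathcal Pv=(j^{-1}DX\,v)\circ X^{-1}$ preserves fluxes. By (M1), $\mathcal Pv=M_hv^\sharp$ with a uniformly bounded symmetric matrix field $M_h$.

### 4.3. Flat coordinates

Fix a small $\tau_0$. A vertex is *regular* if $\tau_a\le\tau_0$, and a triangle is regular if all its vertices are. For regular $a$ put

$$
\varepsilon_a=|\mathcal K|(B_a)+\max_{T\ni a}\eta_T\lesssim\tau_a,\qquad\varphi_a=\frac1{2\pi}\int_{B_a}\log\frac{r_a}{|\cdot-\zeta|}\,d\mathcal K(\zeta).
$$

We write $\tau_T$ and $\varepsilon_T$ for the maxima over the vertices of $T$.

The function $H=\varphi-\varphi_a$ is harmonic on $B_a$, and $r_a|\nabla H|\lesssim\tau_a$ on $\frac34B_a$. Let $\xi_a$ be holomorphic with $|\xi_a'|=e^H$ and $\xi_a(a)=0$. Then $\xi_a'=\xi_a'(a)(1+O(\tau_a))$ on $\frac34B_a$. So $\xi_a$ is a coordinate there, and

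$$
g=e^{2\varphi_a}|d\xi_a|^2 .
$$

Let $\Xi_a$ be the piecewise affine map on the star of $a$ that agrees with $\xi_a$ at the vertices. By (M3), $D(\xi_a\circ X)=D\Xi_a+O(\tau_a)$.

**Lemma 4.1.** *Let $a$ be regular. Then $D\Xi_a$ is within $O(\varepsilon_a)$ of a rotation on each triangle, $|\kappa_a|\lesssim\varepsilon_a$, and $a$ is unpinned. After a rotation of $\xi_a$,*

$$
D\chi_a=D\Xi_a+O(\varepsilon_a).
$$

*If $a,b$ are vertices of a regular triangle $T$, then on $\omega_T$ the map $\xi_b\circ\xi_a^{-1}$ is a rigid motion up to $O(\varepsilon_T)$, in the $C^2$ norm scaled to unit size.*

*Proof.* Write $\xi=\xi_a$, $m=|\mathcal K|(B_a)$ and $\ell=r_a|\xi'(a)|$. We claim that for $x,y\in\frac18B_a$ with $|x-y|\gtrsim r_a$,

$$
d_\gamma(x,y)=|\xi(x)-\xi(y)|\,(1+O(m)). \tag{4.2}
$$

Let $t(z)$ be the orthogonal projection of $\xi(z)$ onto a line. On $\frac12B_a$ we have $|\varphi_a(z)|\le\sigma(t(z))$, where

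$$
\sigma(t)=Cm+\frac1{2\pi}\int_{\frac34B_a}\log^+\frac{\ell}{|t-t(\zeta)|}\,d|\mathcal K|(\zeta).
$$

By Jensen's inequality, $\int_Ie^{\pm\sigma}dt=|I|(1+O(m))$ for intervals $I$ of length $\approx\ell$.

The straight segment in the $\xi$-plane gives the upper bound in (4.2). Projection onto that segment gives the lower bound for curves that stay in $\frac12B_a$. For any other curve, the same lower bound applies up to its first exit point. That point is farther from $x$ than $y$ is, which proves (4.2).

It follows that $\Xi_a$ changes edge lengths by factors $1+O(\varepsilon_a)$. It therefore changes angles by $O(\varepsilon_a)$. The image triangles wind once around $0$, because $\Xi_a$ is close to the homeomorphism $\xi_a\circ X$. This gives the assertions about $\Xi_a$, $\kappa_a$ and $\chi_a$. For small $\tau_0$, the vertex $a$ is then neither of large defect nor close to $S$, so it is unpinned.

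Finally, $\log|\xi_b'/\xi_a'|=\varphi_a-\varphi_b$ is harmonic on a neighborhood of $\omega_T$ of width $\approx h_T$. Its mean modulus there is $O(\varepsilon_T)$. Interior estimates give the last assertion. ∎

We use $D\Xi_a$, rounded to the nearest rotation, to identify vectors on a regular $T\ni a$ with vectors in the $\xi_a$-plane. Then

$$
R=I+O(\tau_T),\qquad M_h=I+O(\tau_T),\qquad j=e^{2\varphi_a}(1+O(\tau_T)). \tag{4.3}
$$

Note also that $|\kappa_a|\lesssim\tau_a$ at every unpinned vertex.

**Remark 4.2.** Take a shape-regular geodesic triangulation of $(M,g_0)$ that satisfies (M2) and has $S$ among its vertices. Spread each atom of $S$ uniformly over a disc $A$ layers wide. This changes $\varphi$ only inside those discs. Use the distances of the modified metric as edge lengths.

If $A$ and $S$ are large enough and $h$ is small, then $r_a\langle|\nabla\varphi|\rangle_{B_a}$ and $|\mathcal K|(B_a)$ are small for the modified metric at every vertex. By (4.2), the resulting triangles are nearly similar to the given ones. Hence (M1)–(M3) hold, with $\eta_T=0$ outside a bounded number of layers of $S$.

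On an embedded piecewise smooth surface, the chords of a mesh fitted to the faces have $\eta_T\lesssim\ell_T^2$. They therefore also meet the requirements on edge lengths.

### 4.4. Interpolation and inf-sup stability

For $u\in V$, let $F^a=F/\overline{\xi_a'}$ be its flux components in the coordinate $\xi_a$. We define $I_hu\in V_h$ by the following degrees of freedom.

- Its flux across an edge $e$ is the flux of $u$ across $X(e)$.
- At a regular vertex, $(I_hu)_a$ is the mean of $F^a$ over a disc of radius $\approx\ell_T$, centered at $0$ and contained in the $\xi_a$-image of the star of $a$.
- At all other vertices, $(I_hu)_a=0$.

Since $F\in W^{1,1}$, these quantities are defined, and

$$
\int_T\operatorname{div}I_hu=\int_{T^\gamma}\operatorname{div}u\,dA. \tag{4.4}
$$

**Lemma 4.3.** *Let $u\in V$.*

(a) *Let $T\ni a$ be regular, and let $L$ be an affine field in the $\xi_a$-plane. With means taken over $\xi_a(\frac14B_a)$,*

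$$
\begin{aligned}
&\|\nabla I_hu-\nabla L\|_{L^\infty(T)}+\ell_T^{-1}\|I_hu-L\circ\Xi_a\|_{L^\infty(T)}\\
&\qquad\lesssim\big\langle\ell_T^{-1}|F^a-L|+|\nabla(F^a-L)|+\varepsilon_T\ell_T^{-1}|F^a|\big\rangle+\tau_T|\nabla L| .
\end{aligned}
$$

(b) *For every $T$, with $\Phi_T=\langle\Phi\rangle_{T^\gamma}$,*

$$
\|I_hu\|_{L^\infty(T)}\lesssim\Phi_T^{-1/2}\langle|F|+h_T|\nabla F|\rangle_{B_T},\qquad
\|\nabla I_hu\|_{L^2(T)}^2\lesssim\int_{B_T}\Phi^{-1}(|\nabla F|^2+G^2|F|^2)\,dx .
$$

*Consequently $\|I_hu\|_{1,h}\lesssim\|u\|_V$.*

(c) *As $h\to0$, we have $(I_hu)^\sharp\to u$ and $(\nabla I_hu)^\sharp\to\nabla u$ in $L^2(\gamma)$. Also $j\circ X^{-1}\to1$ and $M_h\to I$ almost everywhere.*

*Proof.* (a) The Piola pullback of $L$ under $\Xi_a$ lies in $V(T)$. It differs from $L\circ\Xi_a$ by a relative error $O(\varepsilon_T)$. We compare its degrees of freedom with those of $I_hu$.

At a vertex $b$, Lemma 4.1 lets us replace $\chi_b$ by $\Xi_b$, and $\xi_b$ by $\xi_a$, at relative cost $O(\varepsilon_T)$. The mean of $L$ over a disc is its value at the center. So the vertex values differ by

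$$
O\big(\langle|F^a-L|+\varepsilon_T|F^a|\rangle+\varepsilon_T\ell_T|\nabla L|\big).
$$

The flux of $F^a-L$ across a curved edge is bounded by the trace inequality. The fluxes of $L$ across the curved and the straight edge differ by $O(\tau_T\ell_T^2|\nabla L|)$, by the divergence theorem. Scaling gives (a).

(b) The first bound follows from the trace inequality and $\ell_T\approx\Phi_T^{1/2}h_T$. For the second, we claim that

$$
\|\nabla I_hu\|_{L^2(T)}\lesssim\Phi_T^{-1/2}\big(h_T\langle|\nabla F|\rangle_{B_T}+\tau_T\langle|F|\rangle_{B_T}\big).
$$

For regular $T$ this is (a) with $L$ the mean of $F^a$. For irregular $T$ it follows from the first bound, since $\tau_T\ge\tau_0$.

Now $\tau_T\lesssim h_T\langle G\rangle_{B_T}$. Applying (2.2) to $\mu=G\,dx$ gives

$$
\langle G\rangle_{B_T}\langle|F|\rangle_{B_T}\lesssim\langle G|F|+|\nabla F|\rangle_{B_T}.
$$

The second bound follows by the Cauchy–Schwarz inequality with weight $\Phi$. Summation and Theorem 3.1 give the global bound.

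(c) By (b) and density, we may take $u\in\mathcal D$. Almost every $x$ is a Lebesgue point of $G$ and of $\nabla\varphi$, and satisfies $|\mathcal K|(B(x,r))=O(r^2)$. Fix such an $x$, and let $x\in T^\gamma$.

Then $\tau_T=O(h_T)$ and $\varepsilon_T=o(h_T)$. Moreover, $\varphi_a(x)\to0$ and $\langle|\nabla\varphi_a|\rangle_{B_a}\to0$. Hence $H\to\varphi(x)$ and $\nabla H\to\nabla\varphi(x)$ uniformly on $\frac14B_a$. We have

$$
\partial_\xi F^a=e^{-2H}\partial F,\qquad\bar\partial_\xi F^a=\overline{\xi_a'}^{\,-2}(\bar\partial F-2F\bar\partial H).
$$

Comparison with (2.5) shows that $\nabla F^a$ tends uniformly to $\nabla u(x)$, read in the frame of $\xi_a$. Part (a), with $L$ the Taylor polynomial at $x$, and (4.3) now give all four limits at $x$.

By (b), the densities of $|(I_hu)^\sharp|^2dA$ and $|(\nabla I_hu)^\sharp|^2dA$ with respect to $dA_0$ are bounded by means over $B_T$ of a fixed integrable function. They are therefore equi-integrable, and Vitali's theorem applies. ∎

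**Lemma 4.4.** *For each $q\in Q_h$ there is $v\in V_h$ with $\operatorname{div}v=q$ and $\|v\|_{1,h}\lesssim\|q\|$.*

*Proof.* Let $\tilde q$ be constant on each $T^\gamma$, with $\int_{T^\gamma}\tilde q\,dA=\int_Tq$. By (M1), $\|\tilde q\|\approx\|q\|$. Solve $\operatorname{div}u=\tilde q$ by Theorem 3.1 and take $v=I_hu$. The claim follows from (4.4) and Lemma 4.3(b). ∎

## 5. Finite element method and convergence analysis

Let $a_h(w,v)=(\operatorname{Def}w,\operatorname{Def}v)+(w,v)$ on $\Gamma_h$. The method seeks $(u_h,p_h)\in V_h\times Q_h$ such that

$$
a_h(u_h,v)-(p_h,\operatorname{div}v)=(f,\mathcal Pv)\quad\forall v\in V_h,\qquad(q,\operatorname{div}u_h)=0\quad\forall q\in Q_h. \tag{5.1}
$$

The left sides depend only on the edge lengths. Since $\operatorname{div}V_h\subset Q_h$, we have $\operatorname{div}u_h=0$ exactly. Adding a gradient to $f$ does not change $u_h$. By Lemma 4.4 there is a unique solution, and

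$$
\|\operatorname{Def}u_h\|+\|u_h\|+\|p_h\|\lesssim\|f\|. \tag{5.2}
$$

### 5.1. Convergence on admissible surfaces

**Lemma 5.1.** *Let $v_h\in V_h$, with $a_h(v_h,v_h)$ bounded. Then there is $v\in V$ such that, along a subsequence,*

$$
v_h^\sharp\rightharpoonup v,\qquad\mathcal Pv_h\rightharpoonup v,\qquad(\operatorname{Def}v_h)^\sharp\rightharpoonup\operatorname{Def}v\qquad\text{in }L^2(\gamma).
$$

*Proof.* Let $v$ and $e$ be weak limits of $v_h^\sharp$ and $(\operatorname{Def}v_h)^\sharp$. Since $M_h\to I$ boundedly almost everywhere, $\mathcal Pv_h\rightharpoonup v$.

For smooth $q$ we have $(\operatorname{div}v_h,q\circ X)=-(\mathcal Pv_h,\nabla q)$. Also $(q\circ X)^\sharp\to q$ in $L^2$, by (M1) and Vitali's theorem. Hence $\operatorname{div}v=\operatorname{tr}e$.

Let $y\in\mathcal D$ be supported in a chart, with flux components $Y$, and put $y_h=I_hy$. The fields $y_h$ are uniformly bounded. Integration by parts on each triangle gives

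$$
(\operatorname{Def}v_h,y_h\otimes y_h)=-\big(v_h,\,y_h\operatorname{div}y_h+(\nabla y_h)y_h\big)+\sum_{\text{edges}}\int(y_h\cdot n)\,[v_h\cdot y_h].
$$

By (4.1) and an inverse estimate, the last sum is bounded by

$$
C\|v_h\|\Big(\sum_{a\text{ unpinned}}\kappa_a^2\,\|y_h\|^2_{L^\infty(\operatorname{star}a)}\Big)^{1/2}.
$$

This tends to zero by the argument of Lemma 4.3(c). Indeed, each summand is $\lesssim\int_{2B_a}G^2\Phi^{-1}dx$, and $G^2\Phi^{-1}$ is locally integrable off $S$ by Lemma 2.2(a). Also $\kappa_a=o(r_a)$ at almost every point.

Lemma 4.3(c) now gives

$$
(e,y\otimes y)=-\big(v,\,y\operatorname{div}y+(\nabla y)y\big).
$$

Subtract the same identity for $iy$. Write $e^\circ=e_{11}-e_{22}+2ie_{12}$, and let $U$ be the coordinate components of $v$. By (2.5), the result is

$$
\operatorname{Re}\int\overline{e^\circ}\,Y^2\,dx=-2\operatorname{Re}\int\bar U\,\partial(Y^2)\,dx .
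$$

Every complex test function is a difference of two squares $Y^2$. Thus $2\bar\partial U=e^\circ$ off $S$. It follows that $v\in V$ and $\operatorname{Def}v=e$. ∎

**Theorem 5.2.** *Let $\gamma$ be admissible, let $f\in L^2(\gamma)$, and assume (M1)–(M3). Then the solutions of (3.1) and (5.1) satisfy*

$$
\|\operatorname{Def}u-(\operatorname{Def}u_h)^\sharp\|+\|u-u_h^\sharp\|+\|p-p_h^\sharp\|\to0\qquad(h\to0).
$$

*Proof.* By (5.2) and Lemma 5.1, any subsequence has a further subsequence with weak limits $\tilde u\in V$ and $\tilde p\in L^2(\gamma)$. We have $\operatorname{div}\tilde u=0$. Also $\tilde p$ has mean zero, because $1^\sharp\to1$.

Test (5.1) with $I_hv$ for $v\in V$, and use Lemma 4.3(c). The limit is (3.1), so $(\tilde u,\tilde p)=(u,p)$. Next,

$$
a_h(u_h,u_h)=(f,\mathcal Pu_h)\to(f,u)=a(u,u).
$$

Since $\sharp$ is an isometry, the velocity converges strongly.

For the pressure, use Lemma 4.4 to choose $v_h$ with $\operatorname{div}v_h=p_h$ and $\|v_h\|_{1,h}$ bounded. A weak limit $v$ given by Lemma 5.1 has $\operatorname{div}v=p$. Therefore

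$$
\|p_h\|^2=a_h(u_h,v_h)-(f,\mathcal Pv_h)\to a(u,v)-(f,v)=\|p\|^2,
$$

and the pressure also converges strongly. ∎

### 5.2. Error estimates on piecewise smooth surfaces

Now let $\gamma$ be piecewise smooth, and let $S$ be the set of all atoms of $\mathcal K$. Let $\Sigma$ be the union of $S$ and the *curved creases*, that is, the edges of $\gamma$ that carry curvature. For a polyhedron, $\Sigma=S$. Let $\varrho$ and $\delta$ be the $d_\gamma$-distances to $S$ and $\Sigma$, each set to $1$ if the set is empty. We add one assumption.

- (M4) The points of $S$ are pinned vertices. The maximum of $|\kappa_a|$ over unpinned vertices tends to zero. Outside a bounded number of layers of $S$, we have $\eta_T\lesssim\ell_T^2$.

The meshes of Remark 4.2 satisfy (M4) if the vertices in a bounded number of layers of $S$ are pinned. They need not be aligned with the creases.

Let $\ell(x)$ be the largest $\ell_T$ among the triangles that meet the ball of radius $\delta(x)/2$ about $x$. Define

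$$
\vartheta=\min(1,\ell/\delta),\qquad\mathcal U=|\nabla u|+G\,(dA_0/dA)^{1/2}|u|+|p|+|f| .
$$

By Theorem 3.1, $\|\mathcal U\|\lesssim\|f\|$.

**Theorem 5.3.** *Let $\gamma$ be piecewise smooth and assume (M1)–(M4). For small $h$,*

$$
\|\nabla u-(\nabla u_h)^\sharp\|+\|u-u_h^\sharp\|+\|p-p_h^\sharp\|\lesssim\|\vartheta\,\mathcal U\| .
$$

For smooth $\gamma$ the right side is $O(h)\|f\|$, which is the order proved in [1].

*Proof.* Put $\vartheta_T=\min(1,\ell_T/d_\gamma(T^\gamma,\Sigma))$. Then $\vartheta_T\lesssim\vartheta$ on $B_T$.

Off $S$, the measure $|\mathcal K|$ of a $d_\gamma$-ball of radius $r$ is $O(r)$. Off $\Sigma$, the measure has bounded density. Hence $\tau_T\lesssim\vartheta_T$. For regular $T$ (after decreasing $\tau_0$), in the coordinate $\xi_a$,

$$
\ell_T^{-1}\big(\varepsilon_T+\|\varphi_a\|_{L^\infty(B_a)}\big)+\langle|\nabla\varphi_a|^4\rangle^{1/4}\lesssim\vartheta_T. \tag{5.3}
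$$

For small $h$, the irregular triangles lie within a bounded number of layers of $S$. By (M2) there are boundedly many of them, and each is joined to a pinned vertex by a bounded chain of triangles. Therefore

$$
\|v\|_{L^\infty(X^{-1}\omega_T)}\lesssim\|\nabla v\|\qquad\text{for }v\in V_h\text{ and irregular }T. \tag{5.4}
$$

*Step 1: discrete Korn inequality.* Pointwise,

$$
|\nabla v|^2=2|\operatorname{Def}v|^2-(\operatorname{div}v)^2+2\det\nabla v .
$$

Integrate the determinant by parts. Since the normal component $v_n$ is continuous, (4.1) gives

$$
\Big|2\int_{\Gamma_h}\det\nabla v\Big|=\Big|\sum_e\int_e\big(v_n\partial_s[v_t]-[v_t]\partial_sv_n\big)\Big|\lesssim\sum_{a\text{ unpinned}}|\kappa_a|\,\|v\|^2_{L^\infty(\operatorname{star}a)} .
$$

By (5.4) and (M4), the irregular vertices contribute $o(1)\|\nabla v\|^2$.

For regular $a$, Lemma 4.1 gives $|\kappa_a|\lesssim|\mathcal K|(B_a)+\ell_T^2\lesssim\ell_T$. Spread each such $|\kappa_a|$ uniformly over the image of its star. The resulting measure $\mu_h$ gives mass $O(r)$ to balls of radius $r$.

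Let $w$ be the continuous piecewise affine function with nodal values $|v_a|$, transported to $\gamma$. By the bound on $\kappa_a$ and (5.4), we have $\|w\|\lesssim\|v\|$ and $\|\nabla w\|\lesssim\|v\|_{1,h}$. Since $\gamma$ is bi-Lipschitz to a smooth surface, (2.2) applies to $w^2$ and gives

$$
\sum_{a\text{ regular}}|\kappa_a||v_a|^2\lesssim\int w^2d\mu_h\lesssim\|v\|\,\|v\|_{1,h}.
$$

Finally, $\|v\|_{L^\infty(\operatorname{star}a)}\lesssim|v_a|+\|\nabla v\|_{L^2(\operatorname{star}a)}$. Combining these bounds, we obtain for small $h$

$$
\|v\|_{1,h}^2\lesssim a_h(v,v)\qquad\forall v\in V_h. \tag{5.5}
$$

*Step 2: conforming lift.* Let $v\in V_h$. In barycentric coordinates $\lambda_b$ on $T$, write

$$
v=\sum_b\lambda_b\,v|_T(b)+\sum_{e=[b,b']}\lambda_b\lambda_{b'}\,c_en_e+v_0,\qquad v_0|_{\partial T}=0 .
$$

The vector $c_en_e$ is the same from both sides of $e$ after unfolding. We define flux components $F^c$ on $M$ term by term.

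- Compose $\lambda_b$ and $v_0$ with $X^{-1}$, and read $v_0$ in the coordinate $\xi_a$ of one vertex of $T$.
- Replace $v|_T(b)$ by the field with constant components $v_b$ in $\xi_b$.
- Replace $n_e$ by the constant unit normal to $\Xi_b(e)$ in $\xi_b$, for one fixed endpoint $b$ of $e$.
- Omit all terms attached to a vertex, edge or triangle that contains an irregular vertex.

Then $F^c$ is Lipschitz and vanishes near $S$, so it defines a field $v^c\in V$.

On a regular $T$, Lemma 4.1 shows that in the coordinate $\xi_a$ we have $F^c=v\circ X^{-1}+O(\varepsilon_T\|v\|_{L^\infty(T)})$, in the $W^{1,\infty}$ norm scaled to unit size. Using (2.5), (4.3) and (5.3), we get

$$
\|\nabla v^c-(\nabla v)^\sharp\|_{L^2(T^\gamma)}+\|v^c-v^\sharp\|_{L^2(T^\gamma)}+\|v^c-\mathcal Pv\|_{L^2(T^\gamma)}\lesssim\vartheta_T\|v\|_{H^1(T)}. \tag{5.6}
$$

On each of the boundedly many irregular triangles, $\vartheta_T\approx1$, and the left side of (5.6) is $\lesssim\|v\|_{1,h}$ by (5.4).

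*Step 3: interpolation.* Test (3.1) with fields in $\mathcal D$. In any isothermal coordinate off $S$, we obtain the Euclidean Stokes system

$$
-\tfrac12\Delta U+\nabla p=2E(U)\nabla\varphi+e^\varphi(f-u),\qquad\partial_1U_1+\partial_2U_2=-2U\cdot\nabla\varphi. \tag{5.7}
$$

Here $E(U)$ is the trace-free symmetric part of the Euclidean gradient of $U$.

Let $Q$ be a ball of radius $c\,\delta(x)$ about $x$, with $c$ small. Choose a flat coordinate on $2Q$ as in Section 4.3. In it, $|\nabla\varphi|\lesssim\delta$ and $D^2\varphi$ has bounded $L^4$ means. The interior $H^2$ estimate for the Stokes system [21] gives

$$
\delta(x)\big(\|\nabla^2u\|_{L^2(Q)}+\|\nabla p\|_{L^2(Q)}\big)\lesssim\|\mathcal U\|_{L^2(2Q)}. \tag{5.8}
$$

If $d_\gamma(T^\gamma,\Sigma)\lesssim\ell_T$, Lemma 4.3(b) bounds the $H^1$ interpolation error on $T$ by $\|\mathcal U\|_{L^2(B_T)}$. Otherwise $T$ is regular, and $D^2\varphi_a$ has bounded $L^4$ means. We then apply Lemma 4.3(a), with $L$ an averaged Taylor polynomial, together with (5.3). This bounds the error by

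$$
\ell_T\|\nabla^2u\|_{L^2(B_T)}+\vartheta_T\|\mathcal U\|_{L^2(B_T)} .
$$

Let $\bar p\in Q_h$ be such that $\bar p^{\,\sharp}$ is the orthogonal projection of $p$ onto $Q_h^\sharp$. Its error is bounded in the same way, using Poincaré's inequality and $|j-1|\lesssim\vartheta_T$ on regular triangles. The correction of its mean is bounded by $|(p,1^\sharp-1)|\lesssim\|\vartheta p\|$. Summing with (5.8), we find

$$
\|\nabla u-(\nabla I_hu)^\sharp\|+\|u-(I_hu)^\sharp\|+\|p-\bar p^{\,\sharp}\|\lesssim\|\vartheta\,\mathcal U\|. \tag{5.9}
$$

*Step 4: conclusion.* For $v\in V_h$, (5.1) and (3.1) tested with $v^c$ give

$$
\begin{aligned}
a_h(I_hu-u_h,v)-(\bar p-p_h,\operatorname{div}v)={}&\big[a_h(I_hu,v)-a(u,v^c)\big]\\
&-\big(p,(\operatorname{div}v)^\sharp-\operatorname{div}v^c\big)-(f,\mathcal Pv-v^c).
\end{aligned}
$$

By Step 2 and (5.9), the right side is $O(\|\vartheta\,\mathcal U\|\,\|v\|_{1,h})$. Take $v=I_hu-u_h$, which is divergence-free by (4.4). Then (5.5) bounds the velocity error. Lemma 4.4 bounds $\|\bar p-p_h\|$, and (5.9) completes the proof. ∎

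**Corollary 5.4.** *Let $\gamma$ be piecewise smooth and $f\in L^\infty(\gamma)$. There is $\lambda\in(0,1]$, depending only on $\gamma$, with the following property. Suppose that the meshes satisfy (M1)–(M4), have $N$ triangles, and are graded by*

$$
\ell_T\approx t\,\max_{T^\gamma}\ \delta^{1/2}\varrho^{(1-\lambda)/2},\qquad t\to0 .
$$

*If $\Sigma=S$, the error in Theorem 5.3 is $\lesssim N^{-1/2}\|f\|_{L^\infty}$. In general it is $\lesssim N^{-1/2+\epsilon}\|f\|_{L^\infty}$ for every $\epsilon>0$.*

*Proof.* Normalize $\|f\|_{L^\infty}=1$. Let $m=(\rho+r)^{-\alpha}$ with $r>0$, so that $|\nabla m|\le\alpha m/\rho$. By the Hardy inequality contained in Theorem 3.1, the pair $(mu,mp)$ solves the Stokes system with force $mf$, up to terms of size $O(\alpha)(\|mu\|_V+\|mp\|)$.

For small $\alpha$ these terms can be absorbed. The norm $\|mf\|$ and the mean of $mp$ are bounded uniformly in $r$. Letting $r\to0$, we find $\lambda\in(0,1]$ such that

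$$
\|\mathcal U\|_{L^2(\varrho\approx R)}\lesssim R^\lambda\qquad\text{for all dyadic }R .
$$

Rescale such an annulus to unit size. There $\varphi$, up to a constant, is bounded in $W^{1,q}$ for every $q<\infty$, and the rescaled $G$ is bounded in $L^q$. The interior $W^{1,q}$ estimate [21] applied to (5.7) shows that the $L^q$ mean of $\mathcal U$ over the annulus is $\lesssim R^{\lambda-1}$, for every $q<\infty$.

The grading gives

$$
\vartheta\lesssim\min\big(1,\ t\,\varrho^{-\lambda/2}(\varrho/\delta)^{1/2}\big).
$$

For $s<1$, the function $(\varrho/\delta)^{s/2}$ has bounded $L^{q'}$ means on the annuli, for some $q'>2$. Hölder's inequality yields

$$
\|\vartheta\,\mathcal U\|_{L^2(\varrho\approx R)}\lesssim t^sR^{\lambda/2},
$$

and so $\|\vartheta\,\mathcal U\|\lesssim t^s$.

The annulus contains $O(t^{-2}R^\lambda\log(1/t))$ triangles if $R^{\lambda/2}\ge t$, and the region $\varrho^{\lambda/2}<t$ contains $O(1)$ triangles. Hence $N\lesssim t^{-2}\log(1/t)$.

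If $\Sigma=S$, then $\delta=\varrho$. We may then take $s=1$, and the logarithm is absent. ∎

## Appendix A. Proof of Lemma 2.2

The $A_2$ constants of $\Psi^{\pm1}$ are absolute, by (2.1).

*Step 1: part (a).* The function $k+m_0$ is positive and superharmonic. The logarithmic Caccioppoli inequality therefore gives

$$
\|f\nabla k\|_{L^2}\le4m_0\|\nabla f\|_{L^2}\qquad\forall f\in H_0^1(B). \tag{A.1}
$$

If $\nu=0$, this proves the lemma, so assume $\nu\ne0$.

For smooth $\nu$ we have $\Delta(1/\Psi)\ge4|\nabla\psi|^2/\Psi$. Multiply by $|F|^2$ and integrate by parts to get

$$
\|F\nabla\psi\|_{1/\Psi}\le\|\nabla F\|_{1/\Psi}. \tag{A.2}
$$

Mollification and Fatou's lemma extend this to all $\nu$. A cutoff at infinity extends it to $F=\mathcal Cq$ with $q\in C_c^\infty$. Applying (A.1) to $e^{-\psi}F$ completes (a).

*Step 2: a kernel bound.* For $x\ne y$ we claim that

$$
\Big|\int\frac{\Psi(z)\,dx_z}{(z-x)(z-y)}\Big|\lesssim e^{\psi(x)+\psi(y)}. \tag{A.3}
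$$

We need this only for bounded $\Psi$. Put $r=|x-y|$ and

$$
W(z)=\frac1{x-y}\Big(\frac{\bar z-\bar x}{z-x}-\frac{\bar z-\bar y}{z-y}\Big).
$$

Then $\bar\partial W=\frac1{(z-x)(z-y)}$ and $|W|\lesssim(r+|z-x|)^{-1}$. Since $\Psi$ decays at infinity, the left side of (A.3) is at most

$$
C\int\frac{\Psi|\nabla\psi|}{r+|z-x|}\,dx_z .
$$

Let $s_j=2^jr$ and $B_j=B(x,s_j)$, and let $a_j$ be the mean of $\psi$ over $\partial B_j$. Jensen's formula gives

$$
\frac{\log2}{2\pi}\,\nu(B_j)\le a_j-a_{j+1}\le\frac{\log2}{2\pi}\,m_0 .
$$

By (2.1), $\langle\Psi^3\rangle_{B_j}^{1/3}\lesssim e^{2a_j}$. By Minkowski's inequality,

$$
\langle|\nabla\psi|^{3/2}\rangle_{B_j}^{2/3}\lesssim\sum_{i\ge j}\nu(B_i)/s_i .
$$

The integral is therefore bounded by a constant times

$$
\sum_{i\ge0}\nu(B_i)\sum_{0\le j\le i}2^{j-i}e^{2a_j}\lesssim\sum_{i\ge0}(a_i-a_{i+1})e^{2a_i}\lesssim e^{2a_0}.
$$

Here we used $e^{2a_j}\le2^{(i-j)m_0/\pi}e^{2a_i}$, and the last sum telescopes. Finally, (2.1) gives

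$$
e^{2a_0}\le\langle\Psi\rangle_{B_0}\lesssim\min(\Psi(x),\Psi(y)).
$$

This proves (A.3).

Now let $\psi_t=\min(\psi,t)$ and $\Psi_t=e^{2\psi_t}$. The function $\psi_t$ is again the potential of a positive measure of the same mass, so (A.3) holds for it. Use the identity $|w|^2=2(\operatorname{Re}w)^2-\operatorname{Re}(w^2)$, and expand $(\mathcal C\lambda)^2$ as a double integral. For smooth, compactly supported complex $\lambda$ we obtain

$$
\|\mathcal C\lambda\|_{\Psi_t}\lesssim\|\operatorname{Re}\mathcal C\lambda\|_{\Psi_t}+\int e^{\psi_t}\,d|\lambda|. \tag{A.4}
$$

By mollification, (2.1) and Fatou's lemma, (A.4) holds for every finite, compactly supported complex measure $\lambda$.

*Step 3: a representation of $U\partial\psi$.* Let $\mathcal E$ denote the right side of (b), and assume $\mathcal E<\infty$. By (A.2), $\nabla\psi\in L^2_{\rm loc}(1/\Psi)$. For Lipschitz $f$ with compact support in $B$,

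$$
\int|f|\,d\nu=\int\nabla|f|\cdot\nabla\psi\le\|\nabla f\|_\Psi\|\nabla\psi\|_{L^2(B,1/\Psi)} .
$$

So the mollifications of $U$ converge in $L^1(\nu)$, and we denote their limit by $U$ as well. Passing to the limit in the product rule for $\bar\partial(U\partial\psi)$ gives

$$
U\partial\psi=Z+\mathcal C\lambda,\qquad Z=\mathcal C(\bar\partial U\,\partial\psi),\qquad\lambda=-\tfrac14U\nu .
$$

For $q\in C_c^\infty$, (A.2) gives

$$
\Big|\int Zq\Big|\le\|\nabla U\|_\Psi\|(\mathcal Cq)\nabla\psi\|_{1/\Psi}\le\|\nabla U\|_\Psi\|\nabla\mathcal Cq\|_{1/\Psi}\lesssim\|\nabla U\|_\Psi\|q\|_{1/\Psi}.
$$

Hence $\|Z\|_\Psi\lesssim\mathcal E$.

*Step 4: absorption.* Put $N_t=\|U\nabla\psi\|_{\Psi_t}$. We have

$$
\operatorname{Re}\mathcal C\lambda=\operatorname{Re}\big(U\partial(\psi-k)+U\partial k-Z\big).
$$

So (A.4) yields

$$
N_t\lesssim\mathcal E+\|U\nabla k\|_{\Psi_t}+\int e^{\psi_t}|U|\,d\nu. \tag{A.5}
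$$

The right side is finite, because $\Psi_t$ is bounded and $U\in H_0^1(B)$. Thus $N_t<\infty$, and we may apply (A.1) to $e^{\psi_t}U$:

$$
\|U\nabla k\|_{\Psi_t}\le4m_0(N_t+\mathcal E). \tag{A.6}
$$

Next we test $-\Delta\psi=\nu$ with $\Psi_t\min(|U|,n)^2$. This is justified by mollifying $U$ and using Fatou's lemma. Indeed, the test functions are then bounded in $H^1(\Psi)$, and every point is a Lebesgue point of the bounded superharmonic function $\psi_t$. Letting $n\to\infty$ gives

$$
\int\Psi_t|U|^2\,d\nu\le2N_t(N_t+\mathcal E).
$$

By the Cauchy–Schwarz inequality, the last term in (A.5) is at most $\sqrt{2m_0}\,(N_t+\mathcal E)$.

For a small absolute $m_0$, we can now absorb $N_t$ in (A.5) and obtain $N_t\lesssim\mathcal E$. Letting $t\to\infty$ here and in (A.6) proves (b). ∎

## References

1. A. Demlow and M. Neilan, *A tangential and penalty-free finite element method for the surface Stokes problem*, SIAM J. Numer. Anal. 62 (2024); arXiv:2307.01435.
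2. A. Demlow and M. Neilan, *A Taylor–Hood finite element method for the surface Stokes problem without penalization*, arXiv:2506.20419.
3. Y. Kone, M. Neilan and D. Poling, *A divergence-free Scott–Vogelius finite element method for the surface Stokes problem*, arXiv:2606.07840.
4. J. Hu, S. Xu and H. Zhou, *A pressure-free virtual element method for the surface Stokes problem*, arXiv:2609.39996.
5. A. Bonito, A. Demlow and M. Licht, *A divergence-conforming finite element method for the surface Stokes equation*, SIAM J. Numer. Anal. 58 (2020).
6. A. Demlow and O. Kilicer, *Error analysis of penalized H(div)-conforming finite element methods for surface Stokes problems*, arXiv:2609.28729.
7. P. Hansbo, M. G. Larson and K. Larsson, *Analysis of finite element methods for vector Laplacians on surfaces*, IMA J. Numer. Anal. 40 (2020).
8. H. Hardering and S. Praetorius, *Tangential errors of tensor surface finite elements*, arXiv:2106.01000.
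9. T. Jankuhn, M. A. Olshanskii and A. Reusken, *Incompressible fluid problems on embedded surfaces: modeling and variational formulations*, Interfaces Free Bound. 20 (2018).
10. G. A. Benavides, R. H. Nochetto and M. Shakipov, *$L^p$-based Sobolev theory on closed manifolds of minimal regularity: vector-valued problems*, arXiv:2508.11109.
11. K. Hildebrandt, K. Polthier and M. Wardetzky, *On the convergence of metric and geometric properties of polyhedral surfaces*, Geom. Dedicata 123 (2006).
12. F. Knöppel, K. Crane, U. Pinkall and P. Schröder, *Globally optimal direction fields*, ACM Trans. Graph. 32 (2013).
13. J. Guzmán and M. Neilan, *Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions*, SIAM J. Numer. Anal. 56 (2018).
14. J. Bourgain and H. Brezis, *On the equation div Y = f and application to control of phases*, J. Amer. Math. Soc. 16 (2003).
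15. V. Maz'ya, *Estimates for differential operators of vector analysis involving $L^1$-norm*, J. Eur. Math. Soc. 12 (2010).
16. P. Mironescu, *On some inequalities of Bourgain, Brezis, Maz'ya, and Shaposhnikova related to $L^1$ vector fields*, C. R. Math. Acad. Sci. Paris 348 (2010).
17. Yu. G. Reshetnyak, *Two-dimensional manifolds of bounded curvature*, in Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.
18. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Chapter V.
19. E. B. Fabes, C. E. Kenig and R. P. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982).
20. N. G. Meyers and W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).
21. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011, Chapter IV.
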